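\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Symplectic Applicability of Closed Lagrangian Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study, in every dimension, whether a closed Lagrangian submanifold of $\R^{2n}$ is determined by its cubic form up to affine symplectic transformations. For real analytic immersions with immersive Gauss map, we prove that it is whenever the first Betti number vanishes. For arbitrary topology, the immersions with a given cubic form make up a discrete set, unless the submanifold is swept out by moving a closed Lagrangian submanifold of $\R^{2n-2}$ around a circle. The proofs rest on a Harnack inequality for the associated family of flat connections. Examples show that the discrete set can be infinite and that analyticity is needed.
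\end{abstract}

\noindent\emph{Key words:} Lagrangian submanifolds; affine symplectic geometry; applicability; Bonnet problem; global rigidity

\noindent\emph{Mathematics Subject Classification:} 53A15; 53C24; 53D12; 53A07

\section{Introduction}

The affine symplectic geometry of Lagrangian submanifolds has so far been mostly a local theory. McKay \cite{MK} identified its lowest order invariant, a cubic form. Musso and Nicolodi \cite{MN} asked whether this form determines the submanifold, which is the symplectic case of Cartan's applicability problem \cite{Ca}. They answered the question for simply connected elliptic surfaces in $\R^4$: the generic one is rigid, and the exceptions have isothermic Gauss map and come in families. Their model was Bonnet's problem on Euclidean surfaces with given metric and mean curvature, whose central questions concern closed surfaces. Lawson and Tribuzy \cite{LT} proved that a sphere has no Bonnet mate, and that a closed surface of nonconstant mean curvature has at most one (cf.\ also \cite{JMN}). Tori with a mate were found only recently, by Bobenko, Hoffmann and Sageman-Furnas \cite{BHS}. We know of no corresponding results for closed Lagrangian submanifolds. Our purpose is to prove such results in all dimensions.

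Let $f:M\to\R^{2n}$ be a real analytic Lagrangian immersion of a closed connected manifold. A \emph{mate} of $f$ is an analytic Lagrangian immersion of $M$ with the same cubic form. As in \cite{MN}, we assume that $f$ is of \emph{general type}, that is, its Gauss map is an immersion. For $n\ge3$ this is a generic condition. We prove two theorems. First, \emph{if $b_1(M)=0$, every mate of $f$ is congruent to $f$} (Theorem~\ref{thm:rigid}). Second, whatever the topology of $M$, \emph{the congruence classes of mates form a discrete set, unless $f$ is a Monge immersion} (Theorem~\ref{thm:discrete}). A Monge immersion is swept out by affine symplectic copies of one closed Lagrangian submanifold of $\R^{2n-2}$, and its domain fibres over the circle. In particular, no other immersion can be bent without changing its cubic form.

The Euclidean proofs use the fact that the difference of two Hopf differentials is holomorphic, and they do not carry over. A closed Lagrangian surface is never everywhere elliptic. In general the equations of applicability change type, and their characteristics collide along sets over which we have no control. We study instead the flat connections $d+\lambda\eta$ attached to a mate, for large imaginary values of the spectral parameter $\lambda$.

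In Section~\ref{s:pre}, we show that a mate is encoded by a closed 1-form $\eta$. This extends the description in \cite{MN}, and is modelled on the theory of isothermic submanifolds of Burstall, Donaldson, Pedit and Pinkall \cite{BDPP}. In Section~\ref{s:forms}, we put these forms in normal form near a point farthest from the origin, and find the Monge immersions.

In Section~\ref{s:harnack}, we prove the main tool, Theorem~\ref{thm:harnack}: the global parallel sections of $d+i\mu^2\eta$ satisfy a Harnack inequality with constant $e^{o(\mu)}$. The proof examines the set on which a sequence of sections concentrates. It borrows the use of exterior normals from Holmgren's theorem and its microlocal versions \cite{Ho,Bo}, and the use of exponential weights from Agmon \cite{Ag}. In Section~\ref{s:main}, we deduce the two theorems.

Section~\ref{s:examples} contains examples. Unlike in the Euclidean case, an analytic torus which cannot be bent may have infinitely many mates. Moreover, both theorems fail for $C^\infty$ immersions, even of spheres.

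\section{Preliminaries}\label{s:pre}

Throughout, $M$ is a closed connected real analytic manifold of dimension $n\ge2$. Maps and tensors are real analytic unless otherwise stated. We write $V=\R^{2n}$, with its standard symplectic form $\Omega$ and Euclidean metric. Two maps into $V$ are \emph{congruent} if they differ by an affine symplectic transformation.

\subsection{The cubic form}

Let $f:M\to V$ be a Lagrangian immersion, and put $L_p=df(T_pM)$. Subscripts on $f$ denote derivatives in local coordinates. Differentiating $\Omega(f_i,f_j)=0$ shows that
\[
C_{ijk}=\Omega(f_i,f_{jk})
\]
is a symmetric tensor, the \emph{cubic form} of $f$. For an elliptic surface it is the real part of the Fubini cubic form of \cite{MN}. The quadratic form $C(v)=C(v,\cdot,\cdot)$ is the \emph{polar} of the tangent vector $v$. The map $v\mapsto C(v)$ is the differential of the Gauss map $p\mapsto L_p$.

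\begin{definition}
The immersion $f$ is of \emph{general type} if $v\mapsto C(v)$ is injective at every point. Equivalently, the vectors $f_i$ and $f_{jk}$ span $V$ at every point.
\end{definition}

\begin{remark}\label{rem:generic}
The cubics for which $v\mapsto C(v)$ is not injective have codimension $\binom n2+1$, which exceeds $n$ when $n\ge3$. By transversality, every Lagrangian immersion then becomes of general type after an arbitrarily small Hamiltonian perturbation. For $n=2$, general type forces the Euler characteristic to vanish. Indeed, on the orientation cover write $C=\re(c_3\,\omega^3+c_1\,\omega^2\bar\omega)$ in a unitary coframe $\omega$. Then $(c_1^3-27|c_3|^2c_3)\,\omega^3$ is globally defined, and it vanishes only where $C$ is the cube of a linear form.
\end{remark}

From now on $f$ is of general type.

\begin{lemma}\label{lem:segment}
No nonconstant curve in $M$ is mapped by $f$ into a straight line.
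\end{lemma}

\begin{proof}
The lift of a segment has finite length for the induced metric, so it has an endpoint $q\in M$. Near $q$, the map $f$ is an embedding onto an analytic submanifold. This submanifold contains a segment ending at $f(q)$, and hence a prolongation of it. So the lift can be continued indefinitely, although $f(M)$ is bounded.
\end{proof}

\subsection{Mates and deformation forms}

\begin{definition}
A \emph{deformation form} of $f$ is a closed 1-form $\eta$ on $M$, with values in $\mathfrak{sp}(V)$, such that $\eta(X)L_p=0$ for all $X\in T_pM$. The vector space of deformation forms is denoted by $\E(f)$.
\end{definition}

An element of $\mathfrak{sp}(V)$ that kills $L_p$ has image in $L_p$. Hence $\eta\wedge\eta=0$, and $d+\lambda\eta$ is flat for every $\lambda\in\C$. We can also write
\[
\eta(X)z=df(\beta_X\psi_z),\qquad \psi_z=\Omega(df(\cdot),z)\in T^*M,
\]
where $\beta_X:T^*M\to TM$ is symmetric. Differentiating $\eta(\partial_i)f_k=0$ and using $d\eta=0$ gives $\eta(\partial_i)f_{jk}=\eta(\partial_j)f_{ik}$. That is,
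\begin{equation}\label{eq:sym}
\beta_XC(Y,Z,\cdot)\quad\text{is symmetric in }X,Y,Z.
\end{equation}
For $\xi\in V$, we denote by $\xi^2$ the endomorphism $z\mapsto\Omega(\xi,z)\xi$.

\begin{proposition}\label{prop:mates}
Each mate $\tilde f$ of $f$ determines a form $\eta\in\E(f)$ for which $d+\eta$ has trivial monodromy. Two mates are congruent if and only if they determine the same form, and $f$ itself determines $0$. If $M$ is simply connected, every deformation form arises in this way. The same statements hold in the $C^\infty$ category.
\end{proposition}

\begin{proof}
We have $\partial_lC_{ijk}-\partial_jC_{ilk}=\Omega(f_{il},f_{jk})-\Omega(f_{ij},f_{lk})$. Therefore
\[
\Omega(f_{il},f_{jk})-\Omega(\tilde f_{il},\tilde f_{jk})
\]
is symmetric in $l,j$, and hence in all four indices. It changes sign when the two pairs are exchanged, so it vanishes. The spanning families $(f_i,f_{jk})$ and $(\tilde f_i,\tilde f_{jk})$ thus have the same Gram matrix for $\Omega$. It follows that there is a unique $D:M\to\mathrm{Sp}(V)$ with $Df_i=\tilde f_i$ and $Df_{jk}=\tilde f_{jk}$.

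Put $\eta=D^{-1}dD$. Differentiating $Df_i=\tilde f_i$ gives $\eta L=0$. Then $\eta\wedge\eta=0$, and the Maurer--Cartan equation gives $d\eta=0$. The columns of $D^{-1}$ are parallel for $d+\eta$. The form $\eta$ determines $D$ up to a constant left factor, and so determines $\tilde f$ up to congruence. Congruent mates clearly give the same form.

Conversely, if $M$ is simply connected and $\eta\in\E(f)$, solve $dD=D\eta$ in $\mathrm{Sp}(V)$. Then $D\,df$ is closed, and any primitive of it is a mate with form $\eta$.
\end{proof}

\subsection{Subanalytic sets}

We use the following standard facts \cite{BM,DM}. Subanalytic sets are stable under Boolean operations, closure, analytic preimages and proper analytic images. Moreover:
\begin{enumerate}
\item[(S1)] If $A$ is nonempty and subanalytic, then $\dim(\bar A\setminus A)<\dim A$.
\item[(S2)] A compact subanalytic subset of $M$ of dimension at most $n-1$ is an analytic hypersurface outside a closed subanalytic set of dimension at most $n-2$. The latter set does not disconnect $M$.
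\item[(S3)] A closed subanalytic subset of $\R^m\times M$ of dimension at most $m$ is, over some open ball of $\R^m$, a finite union of graphs of analytic maps.
\end{enumerate}

\section{The structure of deformation forms}\label{s:forms}

\subsection{Reduction at a farthest point}

\begin{lemma}\label{lem:normal}
On some nonempty open set $O\subset M$ there is a splitting $TM=\langle v_1\rangle\oplus\dots\oplus\langle v_k\rangle\oplus E$, with $k\ge0$ and dual forms $\nu_i$, such that $C(v_i)=\nu_i^2$ and every $\eta\in\E(f)$ is of the form
\begin{equation}\label{eq:normal}
\eta=\sum_i u_i\,\nu_i\otimes\xi_i^2,\qquad \xi_i=df(v_i).
\end{equation}
\end{lemma}

\begin{proof}
At a maximum of $|f|^2$, the component of the second fundamental form along $f$ is negative definite. This component is a polar of $C$. So at all nearby points $C$ has a definite polar.

Let $\mathcal Z_p$ be the set of endomorphisms $A$ of $T_pM$ for which $C(AX,Y,Z)$ is symmetric. This is Harrison's centre of the cubic \cite{Ha}. For $A,A'\in\mathcal Z_p$, both $C(AA'X,Y,Z)$ and $C(A'AX,Y,Z)$ equal $C(X,AY,A'Z)$. So $\mathcal Z_p$ is a commutative algebra. Its elements are self-adjoint for every polar, and in particular for a definite one. Hence $\mathcal Z_p$ is spanned by the projections of a splitting $T_pM=\bigoplus E_\alpha$, and $C$ is the direct sum of its restrictions to the $E_\alpha$. The splitting is analytic on a small open set $O$ where $\dim\mathcal Z_p$ is constant. Let the $v_i$ span the one-dimensional summands, scaled so that $C(v_i,v_i,v_i)=1$, and let $E$ be the sum of the other summands.

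By \eqref{eq:sym}, the map $X\mapsto\beta_X\psi$ lies in $\mathcal Z_p$ for each covector $\psi$. So there are vectors $b_\alpha$ with $\beta_X\psi=\psi(b_\alpha)X$ for $X\in E_\alpha$. Since $\beta_X$ is symmetric, $b_\alpha$ is parallel to every $X\in E_\alpha$. Thus $b_\alpha\in E_\alpha$, and $b_\alpha=0$ unless $\dim E_\alpha=1$. This is \eqref{eq:normal}.
\end{proof}

Since $\Omega(X\xi_i,df)=-\nu_i(X)\nu_i$, the 2-form $d\xi_i\wedge\nu_i$ takes values in $L$. Write it as $\sum_j\alpha_{ij}\xi_j+\alpha_{iE}$, where $\alpha_{iE}$ takes values in $df(E)$. The equation $d\eta=0$ becomes
\begin{equation}\label{eq:closed}
d(u_i\nu_i)+2u_i\alpha_{ii}=0,\qquad u_i\alpha_{ij}+u_j\alpha_{ji}=0\quad(i\ne j),\qquad u_i\alpha_{iE}=0.
\end{equation}

Assume that $\E(f)\ne0$. Let $I$ be the set of indices $i$ such that $u_i\not\equiv0$ for some deformation form. By analyticity, $I$ is nonempty. Choose $\eta^0\in\E(f)$ with $u_i^0\not\equiv0$ for all $i\in I$, and shrink $O$ so that these functions have no zeros. The first equation in \eqref{eq:closed} shows that $\nu_i$ is integrable for $i\in I$. We may therefore take $O$ to be a coordinate box in which $\nu_i$ is a multiple of $dx_i$ for $i\in I$.

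Join distinct indices $i,j\in I$ when $\alpha_{ij}\not\equiv0$. By \eqref{eq:closed} this relation is symmetric. We call the components of the resulting graph \emph{classes}. For a class $a$, let $V_a\subset V$ be the span of all the vectors $\xi_i(p)$ with $i\in a$ and $p\in O$.

\begin{proposition}\label{prop:classes}
Every deformation form preserves each $V_a$. Moreover:
\begin{enumerate}
\item If $a$ has at least two elements, there is a linear function $c_a$ on $\E(f)$ such that $\eta|_{V_a}=c_a(\eta)\,\eta^0|_{V_a}$ on $M$. If all classes have at least two elements, the functions $c_a$ separate the points of $\E(f)$.
\item If $a=\{i\}$, then on $O$ the line $[\xi_i]$ depends only on $x_i$, and $\eta^0|_{V_a}=u_i^0\,\nu_i\otimes\xi_i^2|_{V_a}\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $i\in a$. By \eqref{eq:closed}, $\alpha_{iE}=0$, and $\alpha_{ij}=0$ for $j\notin a$. So if $\nu_i(X)=0$, then $X\xi_i=(d\xi_i\wedge\nu_i)(X,v_i)$ lies in $L^a=\mathrm{span}\{\xi_j:j\in a\}$. Thus $L^a$ depends only on the coordinates $x_j$ with $j\in a$. For distinct classes $a,b$ and any $p,q\in O$, there is then a point whose tangent space contains both $L^a_p$ and $L^b_q$. Hence $\Omega(V_a,V_b)=0$, and on $O$
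\[
\eta|_{V_a}=\sum_{i\in a}u_i\,\nu_i\otimes\xi_i^2|_{V_a}.
\]
So $\eta V_a\subset V_a$ on $O$, and by analyticity on $M$. This also gives the second statement, because $\Omega(\xi_i,v_i\xi_i)=1$.

Put $r_i=u_i/u_i^0$. By \eqref{eq:closed}, $dr_i\wedge\nu_i=0$, and $r_i=r_j$ when $i$ and $j$ are joined. Since $\nu_i\wedge\nu_j\ne0$, the $r_i$ equal one constant $c_a(\eta)$ on each class with at least two elements. The first statement follows by analyticity.
\end{proof}

\subsection{Monge immersions}

\begin{definition}
We call $f$ a \emph{Monge immersion} if there are a fibration $x:M\to S^1$ and a line field transverse to its fibres, whose image under $df$ is constant along each fibre.
\end{definition}

\begin{remark}\label{rem:monge}
Let $\xi(x)$ be a unit vector spanning this image. From $\Omega(\xi,df)=0$ we get $dx\wedge\Omega(\xi',df)=0$, and general type gives $\Omega(\xi,\xi')\ne0$. So $\Omega(\xi,f)$ and $\Omega(\xi',f)$ depend locally only on $x$, and each fibre lies in an affine symplectic subspace of codimension two. Let $v$ span the line field, with $dx(v)=1$, and write $df(v)=H\xi$. Differentiating $\Omega(\xi',f)$ along $v$ shows that $H$ is an affine function of $f$ for fixed $x$. Hence the flow of $v$ carries the fibres into each other by affine symplectic maps, as with Monge's moulding surfaces. Note that $u(x)\,dx\otimes\xi^2\in\E(f)$ for every function $u$ on $S^1$.
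\end{remark}

\begin{proposition}\label{prop:monge}
If some class has one element, then $f$ is a Monge immersion.
\end{proposition}

\begin{proof}
Let $a$ be this class, put $\omega=\eta^0|_{V_a}$, and let $M_0$ be the dense open set where $\omega\ne0$. On $O$, the values of $\omega$ span a line $[\xi]\subset L$, and the map $[\xi]$ has rank at most one. These properties are analytic identities in $\omega$ and its derivatives, so they hold on $M_0$. The rank is exactly one, because $\Omega(d\xi,df)$ is a nonzero polar. We show that $[\xi]$ extends to all of $M$.

Let $p\in M$. Choose points $q_k\in M_0$ tending to $p$, with unit vectors $\xi(q_k)\to\xi_0=df(v_0)$. Take coordinates $(s,y)$ at $p$ with $C(v_0,\partial_s,\partial_s)\ne0$. For $\zeta\in V$ near $\xi_0$, the equation $\Omega(\zeta,f_s)=0$ defines a graph $Y_\zeta=\{s=\sigma(\zeta,y)\}$ over a fixed ball, with $\sigma$ analytic. Call $\zeta$ \emph{good} if $\zeta\in L_q$ for all $q\in Y_\zeta$. This is a closed condition.

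Suppose that $q\in M_0$ is near $p$ and $\xi(q)$ is near $\xi_0$. Then $Y_{\xi(q)}$ coincides near $q$ with a fibre of $[\xi]$. By analyticity, $\xi(q)$ is good and $[\xi]$ is constant on $Y_{\xi(q)}\cap M_0$. In particular, $\xi_0$ is good. On $Y=Y_{\xi_0}$ write $\xi_0=df(v)$. Differentiating $\Omega(\xi_0,f_j)=0$ along $Y$ shows that $C(v)$ is a nonzero multiple of the square of a conormal of $Y$.

Divide $\omega$ by the highest possible power of an equation of $Y$. This extends $[\xi]$ analytically near a generic point $q^*\in Y$. Its value there is $[\xi_0]$, because $Y_{\xi(q_k)}\to Y$. Restricting it to a transversal through $q^*$ gives an arc $\zeta(\tau)$ of good vectors with $\zeta(0)=\xi_0$. Put $h(y)=\partial_\tau\sigma(\zeta(\tau),y)|_{\tau=0}$, so that $h\ne0$ near $q^*$. Differentiate the equation $\Omega(\zeta(\tau),f_j)=0$, which holds on $Y_{\zeta(\tau)}$, and contract with $v$. We get
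\[
\Omega(\zeta'(0),\xi_0)+h\,C(v,v,\partial_s)=0\quad\text{on }Y.
\]
If the constant $\Omega(\zeta'(0),\xi_0)$ were zero, $v$ would be tangent to $Y$ near $q^*$. Since $df(v)$ is constant, this would contradict Lemma~\ref{lem:segment}. Hence, at $p$ as well, $h\ne0$ and $v$ is transverse to $Y$. The hypersurfaces $Y_{\zeta(\tau)}$ therefore foliate a neighbourhood of $p$, and $[\zeta(\tau)]$ extends $[\xi]$ to it.

We obtain a map $[\xi]:M\to\mathbb P(V)$ of constant rank one, with $df^{-1}[\xi]$ transverse to its fibres. The components of the fibres are compact leaves without holonomy. They are thus the fibres of a fibration over $S^1$.
\end{proof}

\section{A Harnack inequality for the associated family}\label{s:harnack}

In this section we fix $\eta\in\E(f)$, and consider for $\mu\ge1$ the equation
\begin{equation}\label{eq:parallel}
d\Psi+i\mu^2\eta\,\Psi=0,\qquad \Psi:M\to V\otimes\C.
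\end{equation}

\begin{theorem}\label{thm:harnack}
Let $\Psi_k$ be nonzero solutions of \eqref{eq:parallel} on $M$, with parameters $\mu_k\to\infty$. Then
\[
\max_M|\Psi_k|\le e^{o(\mu_k)}\min_M|\Psi_k|.
\]
\end{theorem}

\subsection{The rescaled system}

Put $\psi=\Omega(df(\cdot),\Psi)$, and write the tangential part of $\Psi$ as $-\mu\,df(\chi)$. The normal bundle of $f$ is Lagrangian. So the Gauss and Weingarten formulas turn \eqref{eq:parallel} into
\begin{equation}\label{eq:system}
\nabla_X\psi=\mu\,C(X,\chi,\cdot),\qquad \nabla_X\chi=i\mu\,\beta_X\psi+\mu^{-1}B_X\psi.
\end{equation}
Here $\nabla$ is the Levi-Civita connection, and $B$ is a tensor independent of $\mu$. For $\Phi=(\psi,\chi)$, this reads $\nabla\Phi=(\mu\varphi+\mu^{-1}B)\Phi$, where
\[
\varphi_X(\psi,\chi)=(C(X,\chi,\cdot),\,i\beta_X\psi).
\]
The norms of $\Phi$ and $\Psi$ agree up to a factor $O(\mu)$. The system is flat for all $\mu$, so the $\varphi_X$ commute and $d^\nabla\varphi=0$.

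An \emph{eigenvalue} at $p$ is a covector $\kappa\in T_p^*M\otimes\C$ such that $\varphi_X\Phi=\kappa(X)\Phi$ for some $\Phi\ne0$ and all $X$. Equivalently, $\det(\kappa(X)-\varphi_X)=0$ for all $X$. The eigenvalues form a compact analytic subset of $T^*M\otimes\C$, with finite fibres over $M$.

\begin{lemma}\label{lem:spec}
\begin{enumerate}
\item If $\kappa\ne0$ is an eigenvalue, then its eigenvectors have $\psi\ne0$, the form $\kappa^2$ is the polar of a complex vector, and $\re\kappa\ne0$.
\item If $\kappa_j$ are eigenvalues and $\re\kappa_j\to0$, then $\kappa_j\to0$.
\item Where the number of distinct eigenvalues is locally constant, they are closed 1-forms.
\end{enumerate}
\end{lemma}

\begin{proof}
An eigenvector satisfies $C(\chi)=\kappa\otimes\psi$ and $i\beta_X\psi=\kappa(X)\chi$. If $\kappa\ne0$, the second equation shows that $\psi\ne0$. Since $C(\chi)$ is symmetric, we may then scale so that $\psi=\kappa$ and $C(\chi)=\kappa^2$. Suppose that $\kappa=i\theta$ with $\theta$ real. Then $\chi$ is real and nonzero, by general type, and $-\beta_X\theta=i\theta(X)\chi$. This is impossible, since $\beta$ is real. This proves the first statement, and the second follows by compactness.

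For the third, let $\pi$ be the projection onto the generalized eigenspace of $\kappa$. Then $\tr(\pi\varphi)$ is a positive integer multiple of $\kappa$. Its differential is $\tr(\nabla\pi\wedge\varphi)$. This vanishes because, with respect to $\pi$, the form $\nabla\pi$ is off-diagonal and $\varphi$ is block diagonal.
\end{proof}

\subsection{An estimate along curves}

\begin{lemma}\label{lem:ode}
Let $v$ be a vector field near $p$ with $C(v)=\theta^2$ and $\theta(v)\ne0$, and put $\xi=df(v)$. Let $\gamma(\tau)$ be the integral curve of $v$ or of $-v$ with $\gamma(0)=p$, and assume $\eta(\gamma')\not\equiv0$. For every small $\delta>0$ there are $A,c_1,c_2>0$ with the following property. For all $\mu\ge1$ and $0\le\epsilon\le1$, the solutions of \eqref{eq:parallel} along $\gamma$ satisfy
\[
|\Psi(0)|^2\le A\mu^4\Big(e^{-\epsilon c_1\mu}|\Psi(-\delta)|^2+e^{\epsilon c_2\mu}\,|\Psi(\delta)|\,\mathrm{dist}\big(\Psi(\delta),\C\xi(\delta)\big)\Big).
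\]
\end{lemma}

\begin{proof}
By \eqref{eq:sym}, $\beta_vC(Y,Z,\cdot)=\theta(Z)\beta_Y\theta$. This is symmetric in $Y$ and $Z$, so it equals $\theta(Y)\theta(Z)b=C(Y,Z,v)\,b$ for some vector $b$. The covectors $C(Y,Z,\cdot)$ span $T^*M$ and $\beta_v$ is symmetric, so $b$ is parallel to $v$. Thus $\eta(\gamma')$ is a real multiple of $\xi^2$.

Since $C(v,v,v)\ne0$, we can rescale $\xi$ along $\gamma$ so that $\Omega(\xi,\xi')=\pm1$. Let $e_\alpha(\tau)$ be a frame of the symplectic orthogonal of $\langle\xi,\xi'\rangle$. Put
\[
a=\Omega(\xi,\Psi),\qquad c_\alpha=\Omega(e_\alpha,\Psi),\qquad N=|a|+|c|.
\]
Then $a'=\Omega(\xi',\Psi)$. So $|\Psi|$ is comparable to $N+|a'|$, and $N$ is comparable to $\mathrm{dist}(\Psi,\C\xi)$. The vectors $\xi''$ and $e_\alpha'$ are $\Omega$-orthogonal to $\xi$, so they are combinations of $\xi$ and the $e_\alpha$. Therefore
\begin{equation}\label{eq:ode}
|a''-i\mu^2u\,a|\le AN,\qquad |c'|\le AN,
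\end{equation}
for a real analytic function $u\not\equiv0$ with real values. Here and below $A$ denotes constants independent of $\mu$ and $\epsilon$ and, until the last step, of $\delta$.

Let $W=\exp\big(2\epsilon\epsilon_0\mu\int_0^\tau u^2\big)$, where $\epsilon_0>0$ is a small constant. As $\re\big((1-iu)\,iu\big)=u^2$, we find
\begin{align*}
\frac{d}{d\tau}\re\big(W(1-iu)\,\bar a\,a'\big)
&\ge W\big(|a'|^2+\mu^2u^2|a|^2-AN^2-A|a||a'|-A\epsilon_0\mu u^2|a||a'|\big)\\
&\ge W\big(\tfrac12|a'|^2-AN^2\big).
\end{align*}
Put $J=\int_{-\delta}^{\delta}W|a'|^2$. Gronwall's inequality gives $N(\tau)\le A\big(N(\delta)+\int_\tau^\delta|a'|\big)$. Since $W$ is nondecreasing, it follows that
\[
\sup WN^2\le A\big((WN^2)(\delta)+\delta J\big).
\]
Integrate the differential inequality and insert this bound. For small $\delta$, the term $A\delta^2J$ is absorbed by $\frac12J$. Hence $J$, and then $\sup WN^2$, are at most
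\[
A\big((W|\Psi|^2)(-\delta)+(W|\Psi|N)(\delta)\big).
\]
On $[0,\delta]$ we have $W\ge1$, and \eqref{eq:ode} gives $|a'(0)|\le A\mu^2\sup_{[0,\delta]}N$. The estimate follows.
\end{proof}

\subsection{The concentration set and its normals}

Suppose that Theorem~\ref{thm:harnack} fails. Normalize the solutions so that $\max|\Phi_k|=1$. By \eqref{eq:system}, the functions $\mu_k^{-1}\log|\Phi_k|$ are uniformly Lipschitz. Along a subsequence, they converge uniformly to a nonconstant function $U$ with $\max U=0$. The functions $\mu_k^{-1}\log|\Psi_k|$ have the same limit. The \emph{concentration set}
\[
K=\{U=0\}
\]
is nonempty, compact, and different from $M$. We shall show that no such set exists.

\begin{lemma}\label{lem:blowup}
Let $w$ be smooth on a compact coordinate domain $Q$, and suppose that $U+w$ attains its maximum over $Q$ only at interior points. Let $q_k$ maximize $e^{\mu_kw}|\Phi_k|$ over $Q$. Along a subsequence, $q_k$ tends to a maximum point $q$ of $U+w$, and the functions
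\[
\Theta_k(z)=e^{\mu_k(w(q_k+z/\mu_k)-w(q_k))}\,\frac{\Phi_k(q_k+z/\mu_k)}{|\Phi_k(q_k)|}
\]
converge locally uniformly on $\R^n$ to a nonzero finite sum $\Theta=\sum e^{i\im\kappa(z)}\Theta_\kappa$. Here each $\kappa$ is an eigenvalue at $q$ with $\re\kappa=-dw_q$, and $\Theta_\kappa$ is an eigenvector for it.
\end{lemma}

\begin{proof}
We have $|\Theta_k|\le|\Theta_k(0)|=1$. By \eqref{eq:system}, a subsequence converges to a bounded nonzero solution of the constant coefficient system $d\Theta=(\varphi_q+dw_q)\Theta$. The component of $\Theta$ in the generalized eigenspace of $\kappa$ is a polynomial times $e^{\kappa+dw_q}$. If this component is nonzero, boundedness forces $\re\kappa=-dw_q$ and forces the polynomial to be constant.
\end{proof}

An \emph{exterior normal} of $K$ at $p\in K$ is a nonzero covector $dw_p$, where $w$ is smooth and $w|_K$ has a local maximum at $p$.

\begin{lemma}\label{lem:small}
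If $K$ has an exterior normal at $p$, there are nonzero eigenvalues which tend to $0$ at points tending to $p$. All exterior normals of $K$, and the zero section, lie in a closed conic subanalytic set $\Lambda\subset T^*M$ of dimension at most $n$.
\end{lemma}

\begin{proof}
Let $\nu=dw_p$ be an exterior normal. We may assume that $w(p)=0$ and that $w<0$ on $(K\cap Q)\setminus\{p\}$, where $Q$ is a small closed ball about $p$ on which $dw\ne0$. As $\epsilon\to0^+$, the maximum points of $U+\epsilon w$ on $Q$ tend to $p$. By Lemma~\ref{lem:blowup}, there are points $q_\epsilon\to p$ and eigenvalues $\kappa_\epsilon$ at $q_\epsilon$ with $\re\kappa_\epsilon=-\epsilon\,dw_{q_\epsilon}\ne0$. By Lemma~\ref{lem:spec}, $\kappa_\epsilon\to0$.

Consider the set of triples $(q,\nu,\epsilon)\in T^*M\times(0,\infty)$ such that $-\epsilon\nu$ is the real part of an eigenvalue at $q$. It is subanalytic in $T^*M\times\R$, of dimension $n+1$. The part of its closure at $\epsilon=0$ is conic, contains every exterior normal, and has dimension at most $n$ by (S1). Adding the zero section gives $\Lambda$.
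\end{proof}

The next lemma is a quantitative form of Holmgren's argument. The sections concentrate at frequencies much smaller than $\mu_k$, and such frequencies cannot be confined to one side of a noncharacteristic hypersurface.

\begin{lemma}\label{lem:holmgren}
If $\nu$ is an exterior normal of $K$ at $p$, then $\nu^2$ is a polar of $C$ at $p$.
\end{lemma}

\begin{proof}
Suppose not. Choose analytic coordinates $(s,y)$ centred at $p$, with $ds=\nu$ at $p$ and $K\subset\{s\le-|y|^2\}$ near $p$. The polars form a subbundle of $S^2T^*M$. So near $p$ there is an analytic symmetric tensor $h^{ij}$ with $h^{ij}C_{ijl}=0$ and $h^{ss}=1$. By \eqref{eq:system}, $d\psi=0$ and $h^{ij}\nabla_i\psi_j=0$. These equations give a system
\begin{equation}\label{eq:ck}
\partial_s\psi=\sum_\alpha A^\alpha\partial_{y_\alpha}\psi+A^0\psi,
\end{equation}
whose coefficients are analytic and independent of $\mu$.

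Fix a small $R>0$, then $\delta\in(0,R^2)$ small, and put $Q=\{|s|\le\delta,\ |y|\le R\}$. We apply the linear Cauchy--Kovalevskaya theorem to the adjoint of \eqref{eq:ck}. For $|s_0|\le\delta$ and entire Cauchy data $g(y)$ on $\{s=s_0\}$, it gives a solution on $Q$ bounded by $A\|g\|$. Here $\|g\|$ is the supremum of $|g|$ on the complex ball of radius $2R$, and $A$ does not depend on $s_0$ or $g$. The top and the lateral boundary of $Q$ are disjoint from $K$, so $U<-c$ on them for some $c>0$. Green's formula on $Q\cap\{s\ge s_0\}$ then gives, for large $k$ and all entire scalar functions $g$,
\begin{equation}\label{eq:green}
\Big|\int_{|y|\le R}\psi_k(s_0,y)\,g(y)\,dy\Big|\le A\,e^{-c\mu_k}\|g\|.
\end{equation}

Put $b=c/(8R)$. Let $g_0$ be a Schwartz function on $\R^{n-1}$ whose Fourier transform is supported in the ball of radius $b$ and equals $1$ on the ball of radius $b/2$. By Lemma~\ref{lem:spec}, we can choose $\epsilon>0$ with $\epsilon\delta<c/4$, so small that every eigenvalue over $Q$ with $\re\kappa=-\epsilon\,ds$ has coordinate norm at most $b/2$.

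The function $U+\epsilon s$ is negative on $\partial Q$ and zero at $p$. So Lemma~\ref{lem:blowup} applies with $w=\epsilon s$, and
\[
|\Phi_k(q_k)|\ge e^{-\epsilon\delta\mu_k-o(\mu_k)}.
\]
The eigenvalues occurring in $\Theta$ are nonzero. By Lemma~\ref{lem:spec}, the $\psi$-component $\Theta^\psi$ of $\Theta$ is then nonzero at some point $z=(z_s,z_y)$. Write $q_k+z/\mu_k=(s_k,y_k)$, and use \eqref{eq:green} with
\[
s_0=s_k,\qquad g(y)=\mu_k^{n-1}g_0(\mu_k(y-y_k)).
\]
Then $\|g\|\le A\mu_k^{n-1}e^{c\mu_k/4}$, so the integral in \eqref{eq:green}, divided by $|\Phi_k(q_k)|$, tends to $0$. On the other hand $|\Theta_k|\le1$, so by dominated convergence this quotient tends to
\[
e^{-\epsilon z_s}\int\Theta^\psi(z_s,z_y+y)\,g_0(y)\,dy=e^{-\epsilon z_s}\,\Theta^\psi(z)\ne0.
\]
The equality holds because all frequencies of $\Theta$ have norm at most $b/2$. This is a contradiction.
\end{proof}

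\subsection{Hypersurfaces in the concentration set}

We shall use the following identities. If $C(v)=\theta^2$ and $\xi=df(v)$, then $\Omega(\xi,f_j)=0$ and $\Omega(\xi,f_{jl})=\theta_j\theta_l$. Differentiating, we get
\begin{gather}
\Omega(\partial_i\xi,f_j)=-\theta_i\theta_j,\label{eq:id1}\\
\Omega(\partial_i\xi,f_{jl})-\Omega(\partial_j\xi,f_{il})=\partial_i(\theta_j\theta_l)-\partial_j(\theta_i\theta_l).\label{eq:id2}
\end{gather}
If $v$ and $\theta$ are given only along a submanifold, these hold for derivatives tangent to it.

\begin{lemma}\label{lem:hyper}
There is no piece of analytic hypersurface $Y\subset K$ at each point of which some conormal of $Y$ is an exterior normal of $K$.
\end{lemma}

\begin{proof}
Suppose that $Y=\{s=0\}$ is one, in coordinates $(s,y)$. We replace $Y$ by smaller open pieces as needed. In a complex neighbourhood, the eigenvalues are bounded and form an unbranched cover outside the zero set of a nonzero holomorphic function. Near a generic point of $Y$, this zero set is contained in $\{s=0\}$. So the eigenvalues are the values of finitely many branches
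\[
\kappa=P\,ds+\sum_\alpha P_\alpha\,dy_\alpha,
\]
whose coefficients are holomorphic in $(\sigma,y)$, where $s=\sigma^m$ for some integer $m\ge1$.

By Lemma~\ref{lem:small}, at each point of $Y$ some branch vanishes which is not identically zero. So one such branch $\kappa$ vanishes on all of $Y$. It is closed, by Lemma~\ref{lem:spec}, and hence $P_\alpha=\int_0^s\partial_{y_\alpha}P\,ds$. In particular $P\not\equiv0$, and near a generic point of $Y$ the function $P$ is a power of $\sigma$ times a unit. Consequently
\[
\theta=\kappa/P=ds+s\,b,\qquad b=\sum_\alpha b_\alpha(\sigma,y)\,dy_\alpha,
\]
with $b_\alpha$ holomorphic. Take $\sigma\ge0$. By Lemma~\ref{lem:spec}, $\theta^2=C(v)$ for a complex vector field $v$. Both $\theta$ and $v$ are of class $C^1$ on $\{s\ge0\}$, and they are real on $Y$.

\emph{Case 1: $v$ is tangent to $Y$ at every point of $Y$.} By \eqref{eq:id1}, $\partial_v\xi=df(z)$ on $Y$ for some vector field $z$. We contract \eqref{eq:id2} with $v^i$ at a point of $Y$. There $\theta(v)=0$ and $\partial_j\theta=\theta_jb$, so the right side becomes $-b(v)\theta_j\theta_l$. On the left we use $v^if_{il}=\partial_l\xi-df(\partial_lv)$ and \eqref{eq:id1}. The result is
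\[
C(z)_{jl}=\Omega(\partial_j\xi,\partial_l\xi)+\theta_j\,ds(\partial_lv)-b(v)\theta_j\theta_l.
\]
Since $ds(v)$ vanishes on $Y$, the covector $ds(\partial_lv)$ is a multiple of $\theta_l$. Taking symmetric parts, we see that $C(z)$ is a multiple of $\theta^2=C(v)$. So $z$ is parallel to $v$, and $f$ maps the integral curves of $v$ in $Y$ into straight lines. This contradicts Lemma~\ref{lem:segment}.

\emph{Case 2: $ds(v)\ne0$ at some $p\in Y$.} Consider $C(v)=\theta^2$ as an equation for $(v,\theta)$, with $\theta(\partial_s)=1$. Its linearization at $p$ is injective. Indeed, if $C(\dot v)=2\,ds\cdot\dot\theta$, contraction with $v$ gives
\[
ds(\dot v)\,ds=ds(v)\,\dot\theta+\dot\theta(v)\,ds.
\]
So $\dot\theta=0$, and then $\dot v=0$. By the implicit function theorem, a suitable subsystem has a locally unique complex solution near $p$, which is real and analytic. This solution agrees with our $(v,\theta)$ for $s\ge0$, so it satisfies $C(v)=\theta^2$ on a full neighbourhood of $p$.

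Orient the integral curve $\gamma$ of $v$ through $p$ so that the exterior normal at $p$ is positive on $\gamma'(0)$. Then $U(\gamma(\delta))<0$ for small $\delta>0$. If $\eta(\gamma')\equiv0$, the $\Psi_k$ are constant along $\gamma$, which contradicts $U(p)=0$. Otherwise, apply Lemma~\ref{lem:ode} with $0<\epsilon c_2<-2U(\gamma(\delta))$. Since $U\le0$, it shows that $\Psi_k(p)$ is exponentially small. This again contradicts $U(p)=0$.
\end{proof}

\subsection{Proof of the Harnack inequality}

We first show that $K$ has no interior. Points with an exterior normal are dense in $\partial K$, as one sees by taking nearest points of $K$ to points outside it. So $\partial K$ lies in the projection $S$ of the set of unit covectors of $\Lambda$. This is a compact subanalytic set of dimension at most $n-1$. Suppose that $K$ has interior points. Since $K\ne M$, (S2) shows that the boundary of the interior of $K$ contains a point near which $S$ is an analytic hypersurface. Each local side of $S$ is either contained in $K$ or disjoint from it, and exactly one side is contained in $K$. This contradicts Lemma~\ref{lem:hyper}.

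Next, for $o\in V$ put $w_o=|f-o|^2$. The map $(o,p)\mapsto(dw_o)_p$ is a fibration of $V\times M$ over $T^*M$, with fibres of dimension $n$. So the preimage of $\Lambda$ is a closed subanalytic set of dimension at most $2n$. By (S3), over some ball of $V$ it is a finite union of analytic graphs. Every maximum point of $w_o|_K$ lies on one of these graphs. For each graph, the set of $o$ for which it gives a maximum point of $w_o|_K$ is closed, and one of these finitely many closed sets has interior.

We thus obtain, on an open subset of $V$, an analytic map $o\mapsto p(o)\in K$ such that $p(o)$ maximizes $w_o$ on $K$. After shrinking its domain, it is a submersion onto an analytic submanifold $T\subset K$. The codimension $r$ of $T$ is positive, since $K$ has no interior. The fibre over $p\in T$ lies in the affine normal space of $f(T)$ at $f(p)$. It has the same dimension as this space, so it is open in it. Hence, at each point of $T$, the exterior normals of $K$ include a nonempty open set of conormals of $T$.

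By Lemma~\ref{lem:hyper}, $r\ge2$. By Lemma~\ref{lem:holmgren}, the square of every conormal of $T$ is a polar, since this is an algebraic condition on the conormal. Choose coordinates in which $T$ is a linear subspace. Let $\theta,\theta'$ be independent conormals with constant coefficients, and write $\theta^2=C(v)$ and $\theta'^2=C(v')$ along $T$. Then
\[
\theta(v')\,\theta=C(v,v',\cdot)=\theta'(v)\,\theta',
\]
so $\theta'(v)=0$. Since $r\ge2$, the conormals independent of $\theta$ span the conormal space. So $v$ is tangent to $T$, and the same holds for $v'$.

Put $\xi=df(v)$. By \eqref{eq:id1}, for $X$ tangent to $T$ we have $\partial_X\xi=df(z_X)$ for some vector $z_X$. By \eqref{eq:id2}, $C(z_v,v',\cdot)=C(z_{v'},v,\cdot)$, that is,
\[
\theta'(z_v)\,\theta'=\theta(z_{v'})\,\theta.
\]
So $\theta'(z_v)=0$ for all such $\theta'$, and $\partial_v\xi$ is tangent to $f(T)$. At $p(o)$, the second derivative of $w_o$ along the integral curve of $v$ is therefore
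\[
2|\xi|^2+2\langle\partial_v\xi,f-o\rangle=2|\xi|^2>0.
\]
This is impossible, because the curve lies in $K$ and $p(o)$ maximizes $w_o$ on $K$. Theorem~\ref{thm:harnack} is proved.\qed

\section{Global applicability}\label{s:main}

We return to the notation of Section~\ref{s:forms}.

\begin{proposition}\label{prop:monodromy}
Suppose that $\E(f)\ne0$, and let $a$ be a class. The set $Z_a$ of those $\lambda\in\C$ for which $d+\lambda\eta^0$ has trivial monodromy on $V_a\otimes\C$ is closed and discrete.
\end{proposition}

\begin{proof}
The set $Z_a$ is the common zero set of a family of entire functions. So it suffices to exclude $Z_a=\C$. Choose $j\in a$, and apply Lemma~\ref{lem:ode} to $\eta^0$ and an integral curve $\gamma$ of $v_j$ in $O$. If $Z_a=\C$, then for every $\mu$ there is a solution $\Psi$ of \eqref{eq:parallel} on all of $M$ whose value at $\gamma(\delta)$ is $\xi_j(\gamma(\delta))\in V_a$. The lemma, with $\epsilon=1$, gives
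\[
|\Psi(\gamma(0))|^2\le A\mu^4e^{-c_1\mu}\,|\Psi(\gamma(-\delta))|^2.
\]
As $\mu\to\infty$, this contradicts Theorem~\ref{thm:harnack}.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $M$ be a closed connected manifold with $b_1(M)=0$, and let $f:M\to\R^{2n}$ be a real analytic Lagrangian immersion of general type. Then $\E(f)=0$. Consequently, every real analytic Lagrangian immersion of $M$ with the same cubic form differs from $f$ by an affine symplectic transformation.
\end{theorem}

\begin{proof}
Suppose that $\E(f)\ne0$, and let $\rho_\lambda$ be the monodromy representation of $d+\lambda\eta^0$. It is entire in $\lambda$ and trivial at $\lambda=0$. The first nonzero Taylor coefficient of $\rho_\lambda-1$ would be a nonzero homomorphism from $\pi_1(M)$ to the additive group $\mathrm{End}(V)$. There is none, since $b_1(M)=0$. So $\rho_\lambda$ is trivial for all $\lambda$, contrary to Proposition~\ref{prop:monodromy}. The last statement follows from Proposition~\ref{prop:mates}.
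\end{proof}

\begin{theorem}\label{thm:discrete}
Let $f:M\to\R^{2n}$ be a real analytic Lagrangian immersion of general type of a closed connected manifold. Exactly one of the following holds.
\begin{enumerate}
\item The immersion $f$ is a Monge immersion, $M$ fibres over the circle, and $\E(f)$ is infinite-dimensional.
\item The space $\E(f)$ is finite-dimensional, and the congruence classes of mates of $f$ form a closed discrete subset of it.
\end{enumerate}
\end{theorem}

\begin{proof}
If $f$ is a Monge immersion, the first alternative holds by Remark~\ref{rem:monge}. Suppose that it is not. We may assume that $\E(f)\ne0$. By Proposition~\ref{prop:monge}, every class has at least two elements. By Proposition~\ref{prop:classes}, the finitely many linear functions $c_a$ embed $\E(f)$ in a Euclidean space. If $\eta$ is the form of a mate, then $d+\eta$ has trivial monodromy, and its restriction to $V_a$ is $d+c_a(\eta)\eta^0$. So $c_a(\eta)\in Z_a$ for every $a$, and Proposition~\ref{prop:monodromy} completes the proof.
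\end{proof}

The form of a mate depends continuously on its 3-jet. We therefore get the following.

\begin{corollary}
Let $f$ be as in Theorem~\ref{thm:discrete}, and not a Monge immersion. Then every family of mates through $f$ that is continuous in the $C^3$ topology consists of immersions congruent to $f$. This applies whenever $M$ does not fibre over the circle, and in particular whenever its Euler characteristic is nonzero.
\end{corollary}

\begin{remark}
We do not claim that every Monge immersion can be bent, since its deformation forms are subject to closing conditions. Nor do we treat immersions whose Gauss map has singular points. In view of Remark~\ref{rem:generic}, this leaves open the case of surfaces with nonzero Euler characteristic.
\end{remark}

\section{Examples}\label{s:examples}

\subsection{Bendable Monge immersions}

The cubic form of an oval $\gamma$ in $\R^2$ is the cube of its equiaffine arc element. Two ovals with the same equiaffine perimeter therefore have the same cubic form, when suitably parametrized. If $g$ is a closed Lagrangian immersion of general type in $\R^{2n-2}$, then $g\times\gamma$ is a Monge immersion of general type. Varying $\gamma$ gives an infinite-dimensional family of mates. So neither the hypothesis on $b_1$ in Theorem~\ref{thm:rigid} nor the first alternative in Theorem~\ref{thm:discrete} can be omitted.

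\subsection{A torus with infinitely many mates}

\begin{proposition}
There is a real analytic Lagrangian torus of general type in $\R^4$ which is not a Monge immersion and has infinitely many pairwise noncongruent mates.
\end{proposition}

\begin{proof}
Identify $\R^4$ with $\R^2\otimes\R^2$, with $\Omega$ the product of the determinant and the Euclidean inner product. Let $k(s)>0$ be $2\pi$-periodic and nonconstant, and put $e(t)=(\cos t,\sin t)$. For a positive integer $c$, let $\gamma_c$ be a plane curve with
\[
\gamma_c''+c^2k\,\gamma_c=0,\qquad \det(\gamma_c,\gamma_c')=c^{-2}.
\]
Then $f^c(s,t)=\gamma_c(s)\otimes e(ct)$ is a Lagrangian immersion with cubic form
\[
C=k\,ds^3+3\,ds\,dt^2.
\]
This form is of general type and does not depend on $c$. The relation $f^c_{ttt}=-c^2f^c_t$ shows that the $f^c$ are pairwise noncongruent.

The polars of rank one are those of the multiples of $v_\pm=k^{-1/2}\partial_s\pm\partial_t$, and the kernel of $C(v_\pm)$ is spanned by $v_\mp$. We compute
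\[
v_\mp v_\pm f^c=k^{-1/2}(k^{-1/2})'f^c_s,
\]
which is not parallel to $v_\pm f^c$ where $k'\ne0$. So $f^c$ is not a Monge immersion.

Let $\Delta_c(k)$ be the trace of the monodromy of $y''+c^2ky=0$ over $[0,2\pi]$. If $\Delta_c(k)=0$, the square of the monodromy is $-1$. In that case $f^c$ is defined on the torus $\R/8\pi\mathbb Z\times\R/2\pi\mathbb Z$. It remains to find $k$ with $\Delta_c(k)=0$ for infinitely many $c$.

We work in the Banach space of bounded holomorphic $2\pi$-periodic functions on the strip $|\im s|<2$ that are real on $\R$. We stay in a small ball about $2+\cos s$, whose elements are positive on $\R$ and have a simple zero in the strip. Put $\ell(k)=\int_0^{2\pi}\sqrt k\,ds$. The Liouville transformation gives
\begin{equation}\label{eq:wkb}
\Delta_c(k)=2\cos(c\,\ell(k))+O(1/c),
\end{equation}
uniformly on the ball. If $\Delta_c(k)=0$, variation of constants gives $d\Delta_c(\dot k)=\int_0^{2\pi}\dot k\,y_c\,ds$, where $y_c$ is a nonzero periodic quadratic form in the solutions. Thus $y_c$ is holomorphic on the strip, and
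\[
y_c'''=-c^2Dy_c,\qquad D=4k\,\partial_s+2k'.
\]

We claim that $d\ell$ and any finite set of these differentials are linearly independent. The function $k^{-1/2}$ represents $2\,d\ell$ and spans the kernel of $D$. It is not holomorphic on the strip, so it cannot occur in a linear relation with the $y_c$. If $\sum a_cy_c=0$, then $D(\sum c^2a_cy_c)=0$, and so $\sum c^2a_cy_c=0$. Iterating and using a Vandermonde determinant gives $a_c=0$ for all $c$. This proves the claim.

Suppose that $\Delta_{c_1},\dots,\Delta_{c_m}$ vanish at $k_m$, where $m\ge0$. By the claim, there is an arbitrarily short path from $k_m$ on which these functions vanish and $\ell$ is not constant. By \eqref{eq:wkb}, for a large integer $c_{m+1}$ the function $\Delta_{c_{m+1}}$ vanishes at some point $k_{m+1}$ of this path. If the paths are short enough, the $k_m$ converge to a point $k$ of the ball. Then $\Delta_{c_m}(k)=0$ for all $m$.
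\end{proof}

\subsection{Bendable smooth spheres}

\begin{proposition}
For $n\ge4$, there is a $C^\infty$ Lagrangian immersion of $S^n$ of general type with an infinite-dimensional family of pairwise noncongruent $C^\infty$ mates.
\end{proposition}

\begin{proof}
Let $a(t)$ be a smooth even function, equal to $1$ on $[-1,1]$, with $a'<0$ on $(1,\infty)$ and $a\to-\infty$. For $x\in\R^{n-1}$ and $t,z\in\R$, put
\[
F(x,t,z)=\tfrac13z^3+(|x|^2-a(t))z+t^3.
\]
The set $\{F_z=0\}$ is an $n$-sphere, and $(x,F_x,t,F_t)$ is a Lagrangian immersion of it into $\R^{2n-2}\times\R^2$. For $|t|\le1$, this immersion is the product of a Whitney $(n-1)$-sphere with the parabola $(t,3t^2)$.

By Remark~\ref{rem:generic}, a small Hamiltonian diffeomorphism of the factor $\R^{2n-2}$ makes the immersion of general type for $|t|\le1$. A further small perturbation, supported in $|t|>1/2$, makes it of general type everywhere. Let $\xi(t)$ be the velocity of the parabola. For every smooth function $u$ supported in $|t|<1/2$, the form $u(t)\,dt\otimes\xi(t)^2$ is a smooth deformation form. By Proposition~\ref{prop:mates}, these forms give pairwise noncongruent mates.
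\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} Agmon S., \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes, Vol.~29, Princeton University Press, 1982.

\bibitem{BM} Bierstone E., Milman P.D., Semianalytic and subanalytic sets, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{67} (1988), 5--42.

\bibitem{BHS} Bobenko A.I., Hoffmann T., Sageman-Furnas A.O., Compact Bonnet pairs: isometric tori with the same curvatures, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} (2025), arXiv:2110.06335.

\bibitem{Bo} Bony J.-M., Extensions du th\'eor\`eme de Holmgren, S\'eminaire Goulaouic--Schwartz 1975/1976, Exp.~17.

\bibitem{BDPP} Burstall F.E., Donaldson N.M., Pedit F., Pinkall U., Isothermic submanifolds of symmetric $R$-spaces, \emph{J. Reine Angew. Math.} \textbf{660} (2011), 191--243.

\bibitem{Ca} Cartan \'E., Sur le probl\`eme g\'en\'eral de la d\'eformation, \emph{C. R. Congr\`es Strasbourg} (1920), 397--406.

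\bibitem{DM} van den Dries L., Miller C., Geometric categories and o-minimal structures, \emph{Duke Math. J.} \textbf{84} (1996), 497--540.

\bibitem{Ha} Harrison D.K., A Grothendieck ring of higher degree forms, \emph{J. Algebra} \textbf{35} (1975), 123--138.

\bibitem{Ho} H\"ormander L., \emph{The analysis of linear partial differential operators~I}, Springer, Berlin, 1983.

\bibitem{JMN} Jensen G.R., Musso E., Nicolodi L., Compact surfaces with no Bonnet mate, \emph{J. Geom. Anal.} \textbf{28} (2018), arXiv:1703.09629.

\bibitem{LT} Lawson H.B., Tribuzy R., On the mean curvature function for compact surfaces, \emph{J. Differential Geom.} \textbf{16} (1981), 179--183.

\bibitem{MK} McKay B., Lagrangian submanifolds in affine symplectic geometry, \emph{Differential Geom. Appl.} \textbf{24} (2006), 670--689, math/0508118.

\bibitem{MN} Musso E., Nicolodi L., Symplectic applicability of Lagrangian surfaces, \emph{SIGMA} \textbf{5} (2009), 067.

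\end{thebibliography}

\end{document}
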